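\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ninf}{\underset{n\to\infty}{\longrightarrow}}

\title{Correlated Binomial Processes from Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanchard, Cohen and Kontorovich (COLT 2024) showed that the covariance of a random binary sequence does not decide whether its empirical mean converges in the supremum norm. We give a one-page proof in which no covariance is computed: the two processes run the same procedure, one on strings of even parity and the other on strings of odd parity. Longer strings match the moments up to any prescribed order, which confirms a conjecture of those authors. As a complement, we give a short proof of their covering-number lower bound, with $\eps$ in place of $\eps^2/6$.
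\end{abstract}

\section{Introduction}

\citet{CK23} asked when the mean of a random binary sequence is uniformly well approximated by its sample average. Let $\mu$ be a probability measure on $\{0,1\}^\N$, and let $X^{(1)},\ldots,X^{(n)}$ be independent copies of $X\sim\mu$. Write $p_i:=\E X_i$ and $\hat p_i:=n^{-1}\sum_{s=1}^n X_i^{(s)}$. The variables $n\hat p_i$ are binomial and in general correlated, and the question is whether
\[
\Delta_n(\mu):=\E\sup_{i\in\N}|\hat p_i-p_i|
\]
tends to zero. In classical terms, this asks whether the coordinate maps form a $\mu$-Glivenko--Cantelli class \citep{Tal87}.

For a product measure with $\frac12\ge p_i\downarrow0$, \citet{CK23} proved that $\Delta_n\to0$ exactly when $\sup_i \log(i+1)/\log(1/p_i)$ is finite, and \citet{BV24} determined $\Delta_n$ up to constants. Estimators other than the sample average were studied by \citet{CKW24} and \citet{DDH25}.

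Dependent coordinates are the subject of \citet{BCK24}. Their central result is that two measures can have the same covariance although $\Delta_n$ tends to $0$ for one and to $\frac12$ for the other. Their proof, the only earlier one we know of, solves a nonlinear system for two mixing probabilities in each block of coordinates and then compares the covariances case by case. A longer calculation matches the third moments, and the statement for all orders is left as a conjecture.

\paragraph{Our contributions.}
We give an example in which there are no parameters to solve for and no moments to calculate. The marginals agree because the parity of a string cannot be seen without reading all of it. The deviations differ because the zero string is even. The argument is the same for every order of moments, so it proves the theorem, its third-order extension and the conjecture at once.

Two of the ingredients are borrowed. From \citet{BCK24} we keep the layout: rapidly growing blocks of coordinates, which collapse to a common fair bit under one measure and supply many independent trials under the other. The pair of even and odd strings is the standard parity scheme for secret sharing. That the zero string separates the two is the basis of a visual scheme of \citet{NS94}; see also \citet{LN90}. \citet{BIVW16} study such pairs under the name \emph{bounded indistinguishability}, and amplifying a small gap by an AND of independent copies is a familiar device in that area. What we add is to let each coordinate probe the strings at its own random positions, which turns this finite gadget into the required pair of processes.

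\paragraph{Notation.}
We write $\N=\{1,2,\ldots\}$ and $[d]=\{1,\ldots,d\}$, and $\oplus$ is addition modulo $2$. A binary string is \emph{even} or \emph{odd} according to its number of ones. A superscript $(s)$ marks the $s$th independent copy of a random variable or event. Results of \citet{BCK24} are numbered as in the arXiv version.

\section{Main results}

Our main statement is the following.

\begin{theorem}[Moments do not characterize $\Delta_n$]\label{thm:main}
For every $k\ge1$ there are probability measures $\mu,\nu$ on $\{0,1\}^\N$ under which any $k$ coordinates have the same joint law. In particular,
\[
\E_{X\sim\mu}[X_{i_1}\cdots X_{i_k}]=\E_{X\sim\nu}[X_{i_1}\cdots X_{i_k}],
\qquad i_1,\ldots,i_k\in\N.
\]
Moreover, $\Delta_n(\mu)\ninf0$, whereas $\Delta_n(\nu)=\frac12$ for every $n\ge1$.
\end{theorem}

The proof is in Section~\ref{sec:main} and uses no outside result. The case $k=2$ contains Theorem~2 of \citet{BCK24}, with the limit $\frac12$ now attained at every sample size. The case $k=3$ contains their third-order extension, and general $k$ is the conjecture stated after their theorem. Strings of four bits suffice for $k\le3$.

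Although the covariance cannot decide convergence in general, it can sometimes rule it out. Let $\Ncal_\xi(\eps)$ be the $\eps$-covering number of $\N$ for the pseudometric $\xi(i,j):=\P(X_i\ne X_j)$, which depends only on second moments. Theorem~3 of \citet{BCK24} gives $\Delta_n(\mu)\ge\eps^2/6$ whenever $\Ncal_\xi(\eps)=\infty$, by a recursive construction with geometric waiting times. Taking a weak limit gives a shorter proof and a better bound.

\begin{theorem}[Infinite covering numbers]\label{thm:cover}
Let $\mu$ be a probability measure on $\{0,1\}^\N$ with $\Ncal_\xi(\eps)=\infty$ for some $\eps>0$. Then $\Delta_n(\mu)\ge\eps$ for every $n\ge1$.
\end{theorem}

The constant is optimal, since independent fair bits have $\Delta_n=\frac12$ and $\Ncal_\xi(\eps)=\infty$ for all $\eps<\frac12$. The proof, in Section~\ref{sec:cover}, plays no part in Theorem~\ref{thm:main}. Weak compactness is a classical tool for Glivenko--Cantelli classes; see \citet{vH13} and the references there.

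\section{Proof of Theorem~\ref{thm:main} (Moments do not characterize \texorpdfstring{$\Delta_n$}{Delta})}\label{sec:main}

\paragraph{Construction of $\mu$ and $\nu$.}
Fix an even integer $d>k$, and split $\N$ into consecutive blocks $\Scal_1,\Scal_2,\ldots$ with $|\Scal_m|=m!$. Draw, all independently, a fair bit $Z$, strings $R_1,R_2,\ldots\in\{0,1\}^d$, and uniform positions $J_{i,t}\in[d]$ for $i,t\in\N$. A coordinate in the $m$th block reads one entry from each of the first $m$ strings:
\[
X_i:=Z\oplus W_i,\qquad W_i:=\prod_{t=1}^m R_t(J_{i,t}),\qquad i\in\Scal_m.
\]
Let $\mu$ be the law of $X$ when each $R_t$ is a uniform \emph{even} string, and $\nu$ its law when each $R_t$ is a uniform \emph{odd} string. In both cases $p_i=\frac12$, because $Z$ is fair and independent of $W_i$.

\paragraph{Matching the marginals.}
Fix $k$ coordinates, and condition on $Z$ and on all the positions. These coordinates are now a fixed function of at most $k<d$ entries from each string. Any $d-1$ entries of a uniform even string, or of a uniform odd string, are independent fair bits, since each assignment to them has exactly one completion of each parity. The strings are independent, so the $k$ coordinates have the same law under $\mu$ and $\nu$.

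\paragraph{Maximum deviation under $\mu$.}
Let $A_m$ be the event that none of $R_1,\ldots,R_m$ is the zero string. That string is one of the $2^{d-1}$ even strings, so $\P(A_m)=(1-2^{1-d})^m$. Outside $A_m$ we have $X_i=Z$ for every $i\in\bigcup_{l\ge m}\Scal_l$. Hence, with $N_m:=\sum_{l<m}l!$,
\[
\sup_{i\in\N}\Big|\hat p_i-\frac12\Big|
\le \sum_{i\le N_m}\Big|\hat p_i-\frac12\Big|
+\Big|\frac1n\sum_{s=1}^n Z^{(s)}-\frac12\Big|
+\frac1n\sum_{s=1}^n\one\big[A_m^{(s)}\big].
\]
An average of $n$ independent fair bits has standard deviation $1/(2\sqrt n)$. Taking expectations therefore gives
\[
\Delta_n(\mu)\le\frac{N_m+1}{2\sqrt n}+(1-2^{1-d})^m .
\]
Letting $n\to\infty$ and then $m\to\infty$ shows that $\Delta_n(\mu)\to0$.

\paragraph{Maximum deviation under $\nu$.}
Fix $n$, and condition on the bit $Z$ and the strings in all $n$ samples. Only the positions remain random, so the bits $X_i^{(s)}$, for $i\in\N$ and $s\in[n]$, are independent. Since $d$ is even, every odd string contains both a $0$ and a $1$. Thus, for $i\in\Scal_m$, the bit $W_i^{(s)}$ takes each of its two values with probability at least $d^{-m}$, and so does $X_i^{(s)}$. Consequently $\hat p_i=1$ with probability at least $d^{-mn}$, independently over $i\in\Scal_m$. Averaging over the conditioning,
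\[
\P(\hat p_i\ne1\text{ for all }i\in\Scal_m)
\le(1-d^{-mn})^{m!}
\le\exp\Big(-\frac{m!}{(d^{n})^m}\Big)
\underset{m\to\infty}{\longrightarrow}0 .
\]
Almost surely, then, some coordinate has $\hat p_i=1$. As $|\hat p_i-\frac12|\le\frac12$ always holds, $\Delta_n(\nu)=\frac12$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:cover} (Infinite covering numbers)}\label{sec:cover}

\paragraph{Passing to a weak limit.}
Greedy selection yields infinitely many coordinates at pairwise $\xi$-distance at least $\eps$. Discarding coordinates cannot increase $\Delta_n$, so we keep only these. By weak compactness in $L^2(\mu)$, we may pass to a further subsequence and assume that $X_i\to f$ weakly, with $0\le f\le1$. In particular $p_i\to\E f$. In the inequality $\eps\le\E[X_i+X_j-2X_iX_j]$, valid for $i\ne j$, let $j\to\infty$ and then $i\to\infty$. This gives
\begin{equation}\label{eq:f}
\eps\le2\,\E[f(1-f)]\le\tfrac12\,\P(0<f<1).
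\end{equation}

\paragraph{Finding coordinates that deviate.}
Fix $n$, and let $f^{(s)}$ be the value of $f$ on the $s$th sample. For $T\subseteq[n]$, the products $g_i:=\prod_{s\in T}X_i^{(s)}$ converge weakly in $L^2(\mu^n)$ to $g:=\prod_{s\in T}f^{(s)}$. Indeed, they are uniformly bounded, and convergence holds against product functions, whose span is dense. For the event $E:=\{g_i=0\text{ for all large }i\}$, dominated convergence gives
\[
\E[g\one_E]=\lim_{i\to\infty}\E[g_i\one_E]=0.
\]
So, almost surely, $g>0$ implies that $g_i=1$ for infinitely many $i$.

This holds simultaneously for the finitely many sets $T$, so we may apply it to $T=\{s:f^{(s)}>0\}$. We obtain $\limsup_i\hat p_i\ge n^{-1}\sum_{s=1}^n\one[f^{(s)}>0]$ almost surely, whence
\[
\Delta_n(\mu)\ge\E\limsup_{i\to\infty}(\hat p_i-p_i)\ge\P(f>0)-\E f .
\]
The same argument for the bits $1-X_i$ gives $\Delta_n(\mu)\ge\P(f<1)-1+\E f$. Adding the two bounds and using \eqref{eq:f}, we conclude that $2\Delta_n(\mu)\ge\P(0<f<1)\ge2\eps$. \hfill$\blacksquare$

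\begin{thebibliography}{10}

\bibitem[Blanchard et~al.(2024)]{BCK24}
M.~Blanchard, D.~Cohen, and A.~Kontorovich.
\newblock Correlated binomial process.
\newblock In \emph{Conference on Learning Theory}, PMLR 247, pages 551--595, 2024. arXiv:2402.07058.

\bibitem[Blanchard and Vor\'a\v{c}ek(2024)]{BV24}
M.~Blanchard and V.~Vor\'a\v{c}ek.
\newblock Tight bounds for local Glivenko--Cantelli.
\newblock In \emph{Algorithmic Learning Theory}, PMLR 237, pages 179--220, 2024.

\bibitem[Bogdanov et~al.(2016)]{BIVW16}
A.~Bogdanov, Y.~Ishai, E.~Viola, and C.~Williamson.
\newblock Bounded indistinguishability and the complexity of recovering secrets.
\newblock In \emph{CRYPTO}, 2016.

\bibitem[Cohen and Kontorovich(2023)]{CK23}
D.~Cohen and A.~Kontorovich.
\newblock Local Glivenko--Cantelli.
\newblock In \emph{Conference on Learning Theory}, PMLR 195, 2023. arXiv:2209.04054.

\bibitem[Cohen et~al.(2024)]{CKW24}
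D.~Cohen, A.~Kontorovich, and R.~Weiss.
\newblock The empirical mean is minimax optimal for local Glivenko--Cantelli.
\newblock arXiv:2410.02835, 2024.

\bibitem[Devale et~al.(2025)]{DDH25}
T.~Devale, P.~Devulapalli, and S.~Hanneke.
\newblock Uniform convergence beyond Glivenko--Cantelli.
\newblock arXiv:2510.21506, 2025.

\bibitem[Linial and Nisan(1990)]{LN90}
N.~Linial and N.~Nisan.
\newblock Approximate inclusion-exclusion.
\newblock \emph{Combinatorica}, 10(4):349--365, 1990.

\bibitem[Naor and Shamir(1995)]{NS94}
M.~Naor and A.~Shamir.
\newblock Visual cryptography.
\newblock In \emph{EUROCRYPT '94}, LNCS 950, pages 1--12, 1995.

\bibitem[Talagrand(1987)]{Tal87}
M.~Talagrand.
\newblock The Glivenko--Cantelli problem.
\newblock \emph{The Annals of Probability}, 15(3):837--870, 1987.

\bibitem[van Handel(2013)]{vH13}
R.~van Handel.
\newblock The universal Glivenko--Cantelli property.
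\newblock \emph{Probability Theory and Related Fields}, 155:911--934, 2013. arXiv:1009.4434.

\end{thebibliography}

\end{document}
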